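\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\pss}{\mathsf{pss}}
\newcommand{\nss}{\mathsf{nss}}
\newcommand{\anc}{\mathcal{P}}
\newcommand{\bps}{\mathcal{B}}
\newcommand{\op}{\texttt{(}}
\newcommand{\cl}{\texttt{)}}

\title{Succinct Lyndon Arrays in Optimal Time\\and Constant Working Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic algorithm that constructs the $2n$-bit Lyndon array of a read-only string of length $n$ in optimal time with $\Oh(1)$ words of working space. The time is $\Oh(n)$ over general ordered alphabets, and $\Oh(n/\log_\sigma n)$ for packed strings over $[0,\sigma)$. Earlier algorithms with these running times use $\Oh(n\lg\lg n/\lg n)$ and $\Oh(n\lg\sigma)$ bits, respectively. If the output is a write-only stream, then $\Oh(n^\varepsilon)$ bits suffice for the same running times, for every fixed $\varepsilon>0$, and we prove that $n^{\Omega(1)}$ bits are necessary. Over general alphabets, writing the stream with $M\in[\lg^4 n,n]$ bits of working space takes $\Theta(n\lg n/\lg M)$ time.
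\end{abstract}

\section{Introduction \& Related Work}

The Lyndon array records the length of the longest Lyndon word that starts at each position of a string. It is used for suffix sorting \cite{Baier} and for finding maximal repetitions \cite{Runs}, and it can be encoded by $2n+2$ parentheses \cite{Louza}. Bille, Ellert, Fischer, G{\o}rtz, Kurpicz, Munro and Rotenberg \cite{Bille} construct this \emph{succinct Lyndon array} over general ordered alphabets in $\Oh(n)$ time with $\Oh(n\lg\lg n/\lg n)$ bits of working space. For the plain array, whose $n$ words can hold intermediate results, they need only $\Oh(1)$ further words. Ellert \cite{Ellert} later found a simpler linear time construction of the plain array. Louza and Lefebvre \cite{LL} compute the plain array together with the Burrows--Wheeler transform in constant space and quadratic time.

A string over $[0,\sigma)$ can be packed into $\Oh(n/\log_\sigma n)$ words, and then linear time is no longer optimal. Bannai and Ellert \cite{BE} construct the succinct Lyndon array of such a string in $\Oh(n/\log_\sigma n)$ time. Their working space is $\Oh(n/\log_\sigma n)$ words, which is proportional to the size of the input.

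Less space is known to suffice for related problems in which single values are compared instead of suffixes. A succinct Cartesian tree can be built in linear time with $\Oh(\sqrt n\lg n)$ bits \cite{DRS}, and there are time-space trade-offs for nearest larger neighbors \cite{AK} and for stack algorithms in general \cite{Barba}. These results need constant time comparisons and spend at least constant time per element. We can afford neither assumption.

\subsection{Our Contributions}

We construct the succinct Lyndon array in optimal time with $\Oh(1)$ words of working space, both over general alphabets and for packed strings (Theorem~\ref{thm:main}). This algorithm temporarily stores data in a small part of the output array. It is derived from an algorithm that never reads or revises its output and needs $\Oh(n^\varepsilon)$ bits (Theorem~\ref{thm:stream}). A lower bound shows that, with such an output stream, optimal time is impossible in $n^{o(1)}$ bits, even for binary strings (Theorem~\ref{thm:lower}).

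\begin{center}\small
\begin{tabular}{lllll}
 & input & output & time & working space in bits\\\hline
\cite{Bille} & general & array & $\Oh(n)$ & $\Oh(n\lg\lg n/\lg n)$\\
\cite{BE} & packed & array & $\Oh(n/\log_\sigma n)$ & $\Oh(n\lg\sigma)$\\\hline
Theorem~\ref{thm:main} & general & array & $\Oh(n)$ & $\Oh(\lg n)$\\
 & packed & array & $\Oh(n/\log_\sigma n)$ & $\Oh(\lg n)$\\
Theorem~\ref{thm:stream} & general & stream & $\Oh(n)$ & $\Oh(n^\varepsilon)$\\
 & packed & stream & $\Oh(n/\log_\sigma n)$ & $\Oh(n^\varepsilon)$
\end{tabular}
\end{center}

Several ingredients come from earlier work. We call the algorithms of \cite{Bille,BE} on short strings, and as in those papers we use the direction of a periodic run to settle long comparisons between nearby suffixes. Our forward scans adapt Duval's algorithm \cite{Duval}. Keeping only two stack elements per block is the idea of the compressed stack \cite{Barba}, and borrowing memory from the output is common in in-place suffix sorting \cite{FM}. What we add is a way to walk up the encoded tree at packed speed using only the text, an amortization of long suffix comparisons that needs very little memory, and a way to select a part of the output that can be recomputed cheaply.

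Sections~\ref{sec:scan} and~\ref{sec:walk} develop constant-space subroutines. Section~\ref{sec:cross} uses them to handle one level of a block hierarchy. Section~\ref{sec:summary} assembles the two algorithms, and Section~\ref{sec:lower} proves the lower bound.

\section{Preliminaries}

Intervals consist of integers, and $\lg$ is the binary logarithm. We use a word RAM with words of $\Theta(\lg n)$ bits. The input $S[1..n]$ is read-only. It is either over a \emph{general} ordered alphabet, where comparing two symbols takes constant time, or \emph{packed}, with $\lceil\lg\sigma\rceil$ bits for each symbol from $[0,\sigma)$ and $2\le\sigma\le n$. The output goes either to an \emph{array} of $2n+2$ readable and writable bits, or to a \emph{stream}, to which up to one word can be appended per step and which cannot be read. Working space is all memory other than input and output.

We write $S[i..j]=S[i..j+1)=S(i-1..j]$ for substrings, $S_i$ for the suffix starting at $i$, and $\prec$ for the lexicographical order. The special symbols $\$$ and $\#$ are smaller and larger, respectively, than all others. Positions outside a string hold $\$$, so $S_0$ and $S_{n+1}$ are smaller than $S_1,\dots,S_n$. A string $Z$ has \emph{period} $d$ if $Z[x]=Z[x-d]$ for all $x\in(d,|Z|]$. If $d$ is its smallest period and $d'\le|Z|/2$ is a period, then $d$ divides $d'$ by the \emph{periodicity lemma} \cite{FW}.

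\subsection{Lyndon Words \& the PSS Tree}

A nonempty string is a \emph{Lyndon word} if it is smaller than each of its nonempty proper suffixes. In particular it is \emph{unbordered}: none of these suffixes is also a prefix. For $i\in[1,n]$, let $\lambda[i]$ be the length of the longest Lyndon prefix of $S_i$, and let
\[
\nss[i]=\min\{j\in(i,n+1]: S_j\prec S_i\},\qquad
\pss[i]=\max\{j\in[0,i): S_j\prec S_i\}.
\]

\begin{lemma}[\cite{CFL,Duval,HR}]\label{lem:facts}\leavevmode
\begin{enumerate}
\item[(a)] We have $\lambda[i]=\nss[i]-i$.
\item[(b)] Every string has a unique factorization into non-increasing Lyndon words. Each factor is the longest Lyndon prefix of the remaining suffix.
\item[(c)] Every nonempty prefix of a Lyndon word has the form $u^\gamma u'$, where $u$ is a Lyndon word, $\gamma\ge1$, and $u'$ is a proper prefix of $u$. If $Z$ has this form, then $u$ is its first factor, $|u|$ is its smallest period, and $Z\#$ is a Lyndon word.
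\end{enumerate}
\end{lemma}

By (a) and (b), a factor starts at $i$ exactly if the suffix at $i$ is smaller than those at $1,\dots,i-1$. By (b), if the text after a factor $u$ begins with $u$, then the next factor is again $u$. We call a maximal sequence of equal factors a \emph{group}.

The \emph{PSS tree} \cite{Bille} has nodes $[0,n]$, which are numbered in preorder, and the parent of $i\ge1$ is $\pss[i]$. Let $\anc_i$ be the set of ancestors of $i$, including $i$. The nonzero elements of $\anc_{i-1}$ are the positions $p<i$ with $\nss[p]\ge i$, and their suffixes increase from left to right. We say that $i$ \emph{closes} $p$ if $\nss[p]=i$. The definitions give
\begin{equation}\label{eq:stack}
\pss[i]\in\anc_{i-1},\qquad \{p: i\text{ closes }p\}=\anc_{i-1}\cap(\pss[i],i).
\end{equation}
Let $c_i$ be the number of positions closed by $i$. The succinct Lyndon array is the balanced parentheses sequence of the tree, that is,
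\[
\bps=\op\ \ \cl^{c_1}\op\ \ \cl^{c_2}\op\ \cdots\ \cl^{c_n}\op\ \ \cl\cdots\cl\,,
\]
where the final closing parentheses bring the length to $2n+2$.

\begin{lemma}[\cite{Bille,BE}]\label{lem:known}
The succinct Lyndon array of a string of length $N$ can be computed deterministically in $\Oh(N)$ time and words over a general ordered alphabet, and in $\Oh(N/\log_\sigma N)$ time and words if the string is packed and $\sigma\le N$.
\end{lemma}

Replacing any symbol of $1^n$ except the last by $0$ changes the Lyndon array. Thus $\Omega(n)$ time is necessary over general alphabets, and $\Omega(n/\log_\sigma n)$ time for packed strings.

\subsection{Local Operations}

Fix an integer $b\ge2$. Let $\tau=1$ for general alphabets, and let
$\tau=\max\{1,\lfloor \lg b/(8\lceil\lg\sigma\rceil)\rfloor\}$
for packed strings. A \emph{local operation} receives either $\tau$ parentheses or $\Oh(1)$ substrings of total length at most $4\tau$, together with $\Oh(1)$ integers from $[0,4\tau]$. It returns $\Oh(1)$ integers, and it must be computable in $\tau^{\Oh(1)}$ time, accessing symbols only through comparisons.

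For $\tau=1$ such an operation takes constant time without preparation. For $\tau>1$ we tabulate it, describing any padding by $\$$ and a final $\#$ with further integers. The table has at most $\sqrt b\,\tau^{\Oh(1)}$ entries. We use a constant number of local operations, so all tables take $\Oh(b)$ words and construction time. In particular, a longest common prefix of length $k$ can be found in $\Oh(1+k/\tau)$ time.

Every auxiliary string below is a concatenation of $\Oh(1)$ substrings of the input, possibly followed by $\#$. We represent it by $\Oh(1)$ integers. The lemmas of Sections~\ref{sec:scan}--\ref{sec:cross} apply to any such string without $\#$ in the role of $S$, with the same $b$ and $\tau$. Their space bounds exclude the tables.

\section{Scanning with a Constant Number of Words}\label{sec:scan}

We begin with a version of Duval's algorithm that advances by $\tau$ symbols at a time.

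\begin{lemma}\label{lem:duval}
The first group $u^\gamma$ of a string $Z$ can be found in $\Oh(1+\gamma|u|/\tau)$ time. All groups can be enumerated from left to right in $\Oh(b+|Z|/\tau)$ time. Both tasks need $\Oh(1)$ words.
\end{lemma}
\begin{proof}
We look for the first $j>1$ with $Z_j\prec Z$. Start with $j=2$, and maintain that $Z_x\succ Z$ for all $x\in(1,j)$. A local operation finds the first $j'\in[j,j+\tau)$ with $Z[j'..j'+\tau)\preceq Z[1..\tau]$. If there is none, increase $j$ by $\tau$. Otherwise set $j\gets j'$ and compute the length $k$ of the longest common prefix of $Z_j$ and $Z$.

If $Z_j\succ Z$, then $k\ge\tau$. Induction on $t$ gives $Z_{j+t}\succ Z_{1+t}\succeq Z$ for all $t\in[0,k]$, so we increase $j$ by $k+1$. If $Z_j\prec Z$, we stop with $u=Z[1..j)$ and $\gamma=1+\lfloor k/|u|\rfloor$. Every step but the last costs $\Oh(1/\tau)$ per position passed, and the last has $k<\gamma|u|$.

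To enumerate all groups we repeat this on the remaining suffix. Different groups have different factors. At most $|Z|/\tau$ of these have length at least $\tau$, and there are at most $b$ nonempty strings of length less than $\tau$.
\end{proof}

For a given \emph{key length} $\ell$, the \emph{key} of position $j$ is $K_j=S[j..j+\ell)$. The \emph{minimizer} of an interval is its leftmost position with the smallest key.

\begin{lemma}\label{lem:min}
For $\ell\ge b^3$, the minimizer of an interval $[s,e]\subseteq[1,n]$ of size $\Oh(\ell)$ can be found in $\Oh(\ell/\tau)$ time with $\Oh(1)$ words.
\end{lemma}
\begin{proof}
By splitting the interval and comparing $\Oh(1)$ keys, we may assume $e-s<\ell$. Factorize $S[s..\min(n,e+\ell-1)]$. Let $f$ be the last factor start in $[s,e]$, and let $f_0$ be the start of its group. Within the factorized string, $f$ has the smallest suffix among $[s,e]$, so $K_f$ is a smallest key. The minimizer $g$ is also a factor start, because all earlier keys are larger.

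Suppose that $g<f$. Then all factor starts in $[g,f]$ have the same key. A factor $u$ that starts in $[g,f)$ is shorter than $\ell$, so the text after it begins with $u$. Hence $g$ and $f$ belong to the same group. Now $K_g=K_{g+|u|}$ shows that $K_g$ is a prefix of $u^\infty$. Then so is $K_{f_0}$, and $g=f_0$. In every case $g\in\{f_0,f\}$, and one key comparison decides.
\end{proof}

Two nearby suffixes can have a very long common prefix. The next lemma shortens it without changing their order.

\begin{lemma}[Localization]\label{lem:local}
Fix $\Delta\ge b^3$. For a window $I=(e-\Delta,e]$ that starts in $[1,n]$, we can compute a string $Y$ of length at most $5\Delta$ with the following properties. It begins with $S(e-\Delta..\min(n,e+3\Delta)]$, and it equals this string if $e+3\Delta\ge n$. The suffixes of $S$ that start in $I\cap[1,n]$ are ordered like the corresponding suffixes of $Y$.

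Processing $k$ windows from left to right takes $\Oh((n+k\Delta)/\tau)$ time and $\Oh(1)$ words.
\end{lemma}
\begin{proof}
Assume $e+3\Delta<n$, since the other case is trivial. Let $W=S(e..e+3\Delta]$. With key length $\Delta$, compute the minimizer $g$ of $(e,e+\Delta]$ and the minimizer $g'$ of $(g,g+\Delta]$. If $W$ has smallest period $d\le\Delta$, then the $d$ rotations of $W[1..d]$ are distinct. Two keys inside $W$ are then equal exactly if their positions are congruent modulo $d$, and so $g'-g=d$. Testing the period $g'-g$ therefore tells us whether $W$ has a period of at most $\Delta$, and if so it yields $d$.

Call a pair $p<i$ in $I$ \emph{undecided} if $S[x]=S[x-(i-p)]$ for all $x\in[i,e+3\Delta]$. In this case $i-p$ is a period of $W$. All other pairs are ordered correctly by any $Y$ with the required prefix. If $W$ has no period of at most $\Delta$, we return this prefix.

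Otherwise let $z\in(e+3\Delta,n+1]$ be minimal with $S[z]\ne S[z-d]$. Choose $z'\in(e+3\Delta,e+3\Delta+d]$ with $z'\equiv z\pmod d$. We return $Y=S(e-\Delta..z')\cdot S[z]$, omitting the last symbol if it is $\$$. For an undecided pair, $d$ divides $i-p$. Both in $S$ and in $Y$, the first mismatch of such a pair has the symbol $S[z-d]$ in the suffix at $p$ and the symbol $S[z]$ in the suffix at $i$.

Apart from finding $z$, this takes $\Oh(\Delta/\tau)$ time. We remember the most recent values $z_0,d_0$ of $z,d$. If $z_0>e+3\Delta$, then $S(e..z_0)$ has period $d_0$ and begins with $W$. Hence $d$ divides $d_0$, all of $S(e..z_0)$ has period $d$, and $z=z_0$. Otherwise we scan from $e+3\Delta+1>z_0$ to $z$. These scans cover disjoint intervals.
\end{proof}

\section{Walking up the PSS Tree without Storing It}\label{sec:walk}

We now find parents by searching the text from right to left. The search pattern is a Lyndon word, which may be much shorter than the common prefix of a node and its parent.

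\begin{definition}[Hits and Test Words]
A position $j\in[0,n]$ is a \emph{hit} of a Lyndon word $P$ if $S[j..j+|P|)\prec P$. For $q\in[1,n]$ and $D\ge1$, the \emph{test word} is
\[
P(q,D)=\begin{cases}S[q..q+\lambda[q])&\text{if }\lambda[q]\le D,\\ S[q..q+D)\cdot\#&\text{otherwise.}\end{cases}
\]
\end{definition}

Test words are Lyndon words by Lemma~\ref{lem:facts}(c).

\begin{lemma}\label{lem:test}
The position $\pss[q]$ is a hit of $P(q,D)$. There is no hit in $(\pss[q],q)\cap[q-D,q)$. If $\lambda[q]\le D$, then there is no hit in $(\pss[q],q)$ at all.
\end{lemma}
\begin{proof}
Let $p=\pss[q]$. First assume $\lambda[q]\le D$, and write $u=P(q,D)$. Every hit $j$ satisfies $S_j\prec S_q$, so it does not lie in $(p,q)$. Suppose that $p$ is not a hit. Then $u\preceq S_p\prec S_q$, so $S_p$ begins with $u$. As $u$ is unbordered, we have $p+|u|\le q$. Therefore $S_{p+|u|}\succeq S_q\succ S_{q+|u|}$, and prepending $u$ gives the contradiction $S_p\succ S_q$.

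Now assume $\lambda[q]>D$. Then $j$ is a hit exactly if $S[j..j+D)\preceq S[q..q+D)$, which holds for $p$. A hit $j\in(p,q)$ has $S_j\succ S_q$, so these two substrings are equal. If $d=q-j\le D$, then removing $d$ symbols from both suffixes gives $S_q\succ S_{q+d}$, contrary to $\lambda[q]>D$.
\end{proof}

Finding hits is a case of string range matching \cite{KKP}. We need only the last hit, which allows a packed search in constant space.

\begin{lemma}\label{lem:last}
The last hit $j^*$ of a Lyndon word $P$ in $[s,e]$ can be found in $\Oh(1+(|P|+e-j^*)/\tau)$ time with $\Oh(1)$ words. If there is no hit, this is detected within the same bound with $j^*=s$.
\end{lemma}
\begin{proof}
We search chunks of $\max(|P|,\tau)$ positions from right to left until one contains a hit. It suffices to handle a chunk in $\Oh(1+|P|/\tau)$ time. For $|P|\le\tau$ this is a local operation, so let $|P|>\tau$.

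Scan the chunk from left to right, remembering the last hit seen. Local operations classify, $\tau$ at a time, the positions at which $P[1..\tau]$ does not occur. When we reach an occurrence $j$ of $P[1..\tau]$, we compute the length $k\ge\tau$ of the longest common prefix of $S_j$ and $P$.
\begin{itemize}
\item If $j$ is not a hit, then $S_{j+t}\succeq P_{t+1}\succ P$ for all $t\in(0,k)$. None of these positions is a hit, and we continue at $j+k$.
\item If $j$ is a hit, we remember $j$ and $k$, and continue at $j+\lceil k/2\rceil$ without classifying the positions in between.
\end{itemize}
The scan takes $\Oh(|P|/\tau)$ time. The last hit seen is the answer unless it is a hit $j$ from the second case. Then $k<|P|$, and the answer is the last hit of the chunk of the form $j+t$ with $0\le t<k/2$.

The suffix $S_{j+t}$ begins with $P(t..k]$, and $P(t..k]\succeq P[1..k-t]$ because $P$ is a Lyndon word. For a hit, equality must hold. Thus $t$ is a multiple of the smallest period $d$ of $P[1..k]$, which we obtain from Lemmas~\ref{lem:facts}(c) and~\ref{lem:duval}. Let $U=P[1..d]^\infty$. Compute the length $\alpha$ of the longest common prefix of $U$ and $P$. We have $\alpha<|P|$, since $P$ is unbordered. Compute the corresponding length $\alpha'$ for $U$ and $S_j$, capped at $2|P|$. The candidate multiples $t$ form three classes:
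\begin{itemize}
\item If $\alpha'-t>\alpha$, then $j+t$ is a hit exactly if $U[\alpha+1]<P[\alpha+1]$.
\item At most one $t$ satisfies $\alpha'-t=\alpha$.
\item If $\alpha'-t<\alpha$, then the cap was not reached, and $j+t$ is a hit exactly if $S[j+\alpha']<U[\alpha'+1]$.
\end{itemize}
Within a class the outcome does not depend on $t$. We test the last candidate of each class directly, in $\Oh(|P|/\tau)$ time.
\end{proof}

\begin{lemma}\label{lem:count}
Given $p\in\anc_q$ and a position $i$ that closes all elements of $\anc_q\cap(p,q]$, we can count these elements in $\Oh(1+(q-p)/\tau)$ time with $\Oh(1)$ words.
\end{lemma}
\begin{proof}
We move $q$ up the tree until it equals $p$. For every node $q'>p$ on the way we know $\lambda[q']=i-q'$, and hence all of its test words. We alternate between two kinds of moves.

A \emph{short move} goes to the leftmost ancestor of $q$ in $[\max(p,q-\tau),q]$ and counts the edges traversed. By repeated use of Lemma~\ref{lem:test} with $D=\tau$, its result is determined by $S[q-\tau..q+\tau)$, $\min(i-q,\tau+1)$ and $\min(q-p,\tau)$. It is therefore a local operation.

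A \emph{long move} goes to $\pss[q]$. For $D=\tau,2\tau,4\tau,\dots$ we search for the last hit of $P(q,D)$ in $[\max(p,q-D),q)$. By Lemma~\ref{lem:test}, the search fails while $D<q-\pss[q]$ and afterwards returns $\pss[q]$. The move takes $\Oh(1+(q-\pss[q])/\tau)$ time.

A short move followed by a long move either reaches $p$ or decreases $q$ by more than $\tau$. The time bound follows.
\end{proof}

\section{Closing Nodes across Blocks}\label{sec:cross}

In this section $S$ has length $N$, where $b^3\le\ell\le N\le5b\ell$. We cut it into $r=\lceil N/\ell\rceil$ \emph{blocks} of length $\ell$, the last of which may be shorter. Let $\hat c_i$ be the number of positions that are closed by $i$ and lie in an earlier block than $i$. The rest of the section proves the following lemma.

\begin{lemma}\label{lem:cross}
The pairs $(i,\hat c_i)$ with $i\in[1,N]$ and $\hat c_i>0$ can be enumerated in increasing order of $i$ in $\Oh(N/\tau)$ time with $\Oh(b)$ words.
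\end{lemma}

The difficulty is that a single comparison of suffixes from different blocks may already take $\Theta(N/\tau)$ time. It will turn out that expensive comparisons are needed only at a sparse set of positions, which we preprocess first.

\subsection{Ranking Anchors}

We use key length $\ell$. A position $a\in(\ell,N-\ell]$ is an \emph{anchor} if it is the minimizer of $[a-\ell,a+\ell]$. This depends only on $S[a-\ell..a+2\ell)$. Anchors are thus a locally consistent sample in the sense of \cite{Roberts,KK}, but we do not need any bound on the gaps between them.

Two anchors are more than $\ell$ positions apart, and an anchor is the minimizer of its block. By Lemma~\ref{lem:min}, we can find and store all of them in $\Oh(N/\tau)$ time and $\Oh(r)$ words.

Each anchor $a$ has a \emph{piece} $Z_a$. If there is a next anchor $a^+$ and $a^++2\ell\le N$, then $Z_a=S[a..a^++2\ell)$, and the piece is \emph{inner}. Otherwise $Z_a=S_a$, and the piece is \emph{final}. At most two pieces are final, so $\sum_a|Z_a|=\Oh(N)$.

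\begin{lemma}\label{lem:piece}
If an inner piece $Z_a$ occurs at position $j$, then $j+a^+-a$ is an anchor. In particular, at most one occurrence of $Z_a$ starts in each block.
\end{lemma}
\begin{proof}
The piece contains $S[a^+-\ell..a^++2\ell)$. Two occurrences in one block would give two anchors at distance less than $\ell$.
\end{proof}

\begin{lemma}\label{lem:rank}
After $\Oh(N/\tau)$ preprocessing time, and using $\Oh(r)$ words, we can answer the following query in $\Oh(r^2+|Z_a|/\tau)$ time. Given an anchor $a$ and a sorted list of at most $r$ suffixes other than $S_a$, determine which of them are smaller than $S_a$.
\end{lemma}
\begin{proof}
First, any string $Q$ can be located in the list in $\Oh(r+|Q|/\tau)$ time by the two-ended search of \cite[Section~4.1]{Bille}. Keep a lower entry that is smaller than $Q$, an upper entry that is not, and the lengths of their longest common prefixes with $Q$. Initially these entries are sentinels and both lengths are $0$. Every entry in between agrees with $Q$ on at least the smaller of the two lengths. Take the end with the smaller length, and compare its inner neighbor with $Q$, skipping that many symbols. If the neighbor lies on the other side of $Q$, we are done. Otherwise it replaces that end, whose length grows by the number of symbols just matched. In total $\Oh(|Q|)$ symbols are matched.

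Now assume that we have a sorted list of the suffixes at all anchors. If $Z_a$ is final, then locating $Z_a$ answers the query. If it is inner, we locate $Z_a$ and $Z_a\#$. This leaves only the entries $S_j$ that begin with $Z_a$, and for them
\[
S_j\prec S_a\iff S_{j+a^+-a}\prec S_{a^+}.
\]
By Lemma~\ref{lem:piece}, both suffixes on the right start at anchors. We look up their order in $\Oh(r)$ time per entry.

To build the sorted list, we insert the anchors from right to left with this same procedure. When $a$ is inserted, every entry has $j>a$, so both $j+a^+-a$ and $a^+$ are already present. The total time is $\Oh(r^3+N/\tau)$, and $r^3=\Oh(b^2N/\ell)=\Oh(N/\tau)$.
\end{proof}

\subsection{Processing a Block}

We process the blocks from left to right. For a block $A$, let $m_A$ be the position of its smallest suffix. Suppose that we are about to process a position $i$. For every earlier block $A$ that intersects $\anc_{i-1}$, a stack holds the entry $(m_A,t_A)$, where $t_A=\max(A\cap\anc_{i-1})$. The rightmost block is on top.

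For such a block, all suffixes that start in $(m_A,i)$ are larger than $S_{m_A}$. Hence $m_A$ is the leftmost element of $A\cap\anc_{i-1}$, and this set equals $\anc_{t_A}\cap[m_A,t_A]$. The suffixes $S_{m_A}$ increase from the bottom of the stack to the top. We process a block $B$ in three steps.

\paragraph{Step 1: Enumerate the heads.}
Apply Lemma~\ref{lem:local} to the window of length $2\ell$ that starts with $B$, and enumerate the groups of the resulting string. The factor starts in $B$ are the positions whose parent lies left of $B$, and the last of them is $m_B$. For each factor start $i\in B$, the window covers $[i,i+\ell]$. The factor length therefore gives us $\lambda[i]$ if $\lambda[i]\le\ell$, and otherwise tells us that $\lambda[i]>\ell$. The latter is possible only for $i=m_B$.

A \emph{head} is a position of $B$ at which a group starts. There are $\Oh(\ell/\tau)$ heads, and their test words $P(i,\ell)$ have total length $\Oh(\ell)$.

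Only heads can have $\hat c_i>0$. Indeed, by \eqref{eq:stack} such a position $i$ is a factor start. Suppose that its group starts at $i_0<i$ and has factor $u$, so that $\lambda[i_0]=|u|<\ell$. Lemma~\ref{lem:test} gives $S_{\pss[i_0]}\prec u\preceq S_i$, and thus $\pss[i]\ge\pss[i_0]$. Every position in $(\pss[i_0],i_0)$ is closed no later than at $i_0$. So $i$ closes nothing left of $B$.

We execute Steps 2 and 3 for each head $i$ as it is enumerated, provided that the stack is nonempty.

\paragraph{Step 2: Find the parent of the head.}
By \eqref{eq:stack}, either $\pss[i]=0$ or $\pss[i]\in[m_A,t_A]$ for a stack entry. We distinguish two cases.

\emph{Case 1: $\lambda[i]\le\ell$, or $i$ is not an anchor.} We claim that $\pss[i]$ is the last hit of $P(i,\ell)$ before $i$. For $\lambda[i]\le\ell$ this is Lemma~\ref{lem:test}. Otherwise $i\in(\ell,N-\ell]$ and $K_i\preceq K_j$ for all $j\in(i,i+\ell]$. Since $i$ is not an anchor, some $j\in[i-\ell,i)$ has $K_j\preceq K_i$ and is therefore a hit. Lemma~\ref{lem:test} now implies first that $\pss[i]\ge j\ge i-\ell$, and then the claim.

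We apply Lemma~\ref{lem:last} to the intervals $[m_A,t_A]$, from the top of the stack downwards, until a hit is found. If there is none, then $\pss[i]=0$.

\emph{Case 2: $\lambda[i]>\ell$ and $i$ is an anchor.} We use Lemma~\ref{lem:rank} to find the topmost entry with $S_{m_A}\prec S_i$. If there is none, then $\pss[i]=0$. Otherwise $\pss[i]\in[m_A,t_A]$, and we compute the first factor $u$ of $Z_i$.

If $Z_i$ is final or does not have period $|u|$, then $\lambda[i]=|u|$. For an inner piece this holds because the suffixes of $Z_i$ at positions $2,\dots,|u|+1$ all have a mismatch with $Z_i$ before they end. By Lemma~\ref{lem:test}, $\pss[i]$ is the last hit of $u$ in $[m_A,t_A]$.

If $Z_i$ is inner and has period $|u|$, then $Z_i\#$ is a Lyndon word, and $\pss[i]$ is one of its hits. Any hit in $(\pss[i],t_A]$ has a suffix larger than $S_i$ and must be an occurrence of $Z_i$. By Lemma~\ref{lem:piece} there is at most one such hit. We find the last hit $j$ in $[m_A,t_A]$ and compare $S_j$ with $S_i$ using Lemma~\ref{lem:rank}. If $S_j\prec S_i$, then $\pss[i]=j$. Otherwise $\pss[i]$ is the last hit in $[m_A,j)$.

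\paragraph{Step 3: Count the closed positions.}
We pop every entry with $m_A>\pss[i]$. It contributes $1+|\anc_{t_A}\cap(m_A,t_A]|$ to $\hat c_i$. If entries remain, the topmost one contributes $|\anc_{t_A}\cap(\pss[i],t_A]|$, and we set $t_A\gets\pss[i]$. By \eqref{eq:stack}, exactly the right positions are counted, and Lemma~\ref{lem:count} applies to each term. We report $(i,\hat c_i)$ if $\hat c_i>0$.

\medskip
After all heads of $B$ have been handled, we push $(m_B,\max B)$.

\paragraph{Time and Space.}
Step 1 takes $\Oh(N/\tau)$ time over all blocks. In Case 1 and in Step 3, an entry that is popped costs $\Oh(\ell/\tau)$ time, and each block is popped at most once. The entry that stays on top costs $\Oh(1+(|P(i,\ell)|+\delta)/\tau)$ time, where $\delta$ is the decrease of $t_A$. The decreases sum to at most $N$, so these costs also total $\Oh(N/\tau)$.

Whether a head is an anchor has to be tested at most once per block. Case 2 occurs at most once per anchor $i$ and takes $\Oh(r^2+(\ell+|Z_i|)/\tau)$ time, which again sums to $\Oh(N/\tau)$. We store only the anchors, the stack and $\Oh(1)$ further words. This proves Lemma~\ref{lem:cross}.

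\section{Algorithmic Summary \& Achieving Constant Space}\label{sec:summary}

\subsection{Writing to a Stream}

Let $M\in[\lg^4n,n]$ and $b=\lceil M^{1/4}\rceil$. At \emph{level} $k$ we cut $[1,n]$ into blocks of length $\ell_k=b^{k+3}$. Let $h\ge0$ be minimal with $\ell_h\ge n$. If $i\le n$ closes $p$, the level of the pair $(p,i)$ is the smallest $k$ such that one level-$k$ block contains both positions. This splits $c_i$ into $c_i^{(0)}+\dots+c_i^{(h)}$.

For each $k\in[1,h]$ we run a separate generator of the pairs $(i,c_i^{(k)})$ with $c_i^{(k)}>0$. It visits the level-$k$ blocks $X$ from left to right. It localizes $X$ by Lemma~\ref{lem:local} with $\Delta=\ell_k$, and runs Lemma~\ref{lem:cross} with $\ell=\ell_{k-1}$ on the resulting string until the end of $X$. Blocks with $|X|\le\ell_{k-1}$ are skipped, and for $k=h$ we use $S$ itself. This is correct because, for $p,i\in X$, whether $i$ closes $p$ depends only on the order of the suffixes that start in $X$. Each generator takes $\Oh(n/\tau)$ time and $\Oh(b)$ words. We suspend it whenever it has produced a pair that is not yet consumed.

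We write the opening parenthesis of the root and then visit the level-$0$ blocks $B$ from left to right. We localize $B$ with $\Delta=\ell_0$ and apply Lemma~\ref{lem:known} to the resulting string $Y$. If $\tau>1$ and $|Y|\ge b$, we use the packed algorithm on a copy of $Y$, and otherwise the linear time algorithm. This takes $\Oh(b^3/\tau)$ time and $\Oh(b^3)$ words. After its first parenthesis, the result begins with the concatenation of $\cl^{c_i^{(0)}}\op$ over all $i\in B$.

We copy this concatenation to the stream. For every generated pair $(i,c)$ with $i\in B$, we insert $c$ closing parentheses before the opening parenthesis of $i$. It suffices to consume the pairs for $B$ from generator $1$, then from generator $2$, and so on. To see this, let $p<p'$ lie left of $B$ and be closed within $B$. Then $\nss[p]\ge\nss[p']$, and the level of $(p,\nss[p])$ is at least that of $(p',\nss[p'])$. So the pairs arrive in non-decreasing order of $i$. Local operations count and select opening parentheses, which lets us copy and insert $\tau$ bits at a time. The overhead is constant per pair and $\Oh(h+1)$ per block. Finally we fill the output to length $2n+2$.

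The total time is $\Oh((h+1)n/\tau)$. Since $h\le\lg n\le b$, the space is $\Oh(b^3+hb)$ words, which is $\Oh(M)$ bits. This establishes:

\begin{theorem}\label{thm:stream}
For every $M\in[\lg^4n,n]$, the succinct Lyndon array can be written to a stream using $\Oh(M)$ bits of working space. The time is $\Oh(n\lg n/\lg M)$ over a general ordered alphabet, and
\[
\Oh\!\left(\frac{n}{\max(1,\log_\sigma M)}\cdot\frac{\lg n}{\lg M}\right)
\]
for a packed string. In particular, for every fixed $\varepsilon>0$, $\Oh(n^\varepsilon)$ bits suffice for $\Oh(n)$ and $\Oh(n/\log_\sigma n)$ time, respectively.
\end{theorem}

\subsection{Hiding the Working Space in the Output}

Take $M=\lceil n^{1/5}\rceil$. Then $\Oh(n/\tau)$ is the optimal running time, and the memory of the stream algorithm, including all tables, fits into $m=\Theta(n^{1/5})$ bits. We can simulate this memory in any $m$ consecutive bits of the output array, with constant slowdown and $\Oh(1)$ further words.

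Afterwards, the correct contents of these bits have to be computed without tables. Even if the bits belong to the last few text positions, they may close nodes that are spread over the whole text, and a scan without tables would be too slow. We therefore choose their location depending on $S$.

Let $y=m\lceil\lg n\rceil$ and $x=n-y$. We assume that $n$ exceeds a suitable constant, since smaller inputs can be handled naively. For $i\in[x,n]$ define
\[
f(i)=\max(\anc_i\cap[0,x]),\qquad\text{so that } f(x)=x.
\]

\begin{lemma}\label{lem:tail}
For $i\in(x,n]$ we have $f(i)\le f(i-1)$. Given $f(i-1)$, we can compute $f(i)$ and $c_i$ with $\Oh(1)$ words in $\Oh(y^3+(f(i-1)-f(i))/\tau)$ time. Without tables, the same holds with $1$ in place of $\tau$.
\end{lemma}
\begin{proof}
Two suffixes that start after $x$ can be compared in $\Oh(y)$ time. In $\Oh(y^3)$ time we can thus naively compute $\lambda[i]$, count the positions $p>x$ closed by $i$, and decide whether $\pss[i]>x$. If $\pss[i]>x$, then by \eqref{eq:stack} we have $f(i)=f(i-1)$, and $i$ closes no further position.

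Otherwise $f(i)=\pss[i]\le f(i-1)$. By Lemma~\ref{lem:test}, this is the last hit of $P(i,\lambda[i])$ in $[0,f(i-1)]$, and we find it with Lemma~\ref{lem:last}. The remaining positions closed by $i$ are the ancestors of $f(i-1)$ in $(f(i),f(i-1)]$, and we count them with Lemma~\ref{lem:count}. Both lemmas remain valid for $\tau=1$, where they use no tables.
\end{proof}

\paragraph{Step 1: Choose a window.}
Build the tables in the output array, which is still unused, and evaluate $f(x+1),\dots,f(n)$ in order. This takes $\Oh(y^4+n/\tau)$ time. The interval $(x,n]$ consists of $\lceil\lg n\rceil$ windows of length $m$, and $f$ decreases by at most $n$ in total. Hence one window $(a,a+m]$ satisfies
\[
f(a)-f(a+m)\le n/\lg n.
\]
We detect such a window during the evaluation and keep $a$ and $f(a)$.

\paragraph{Step 2: Locate it in the output.}
Run the stream algorithm with its memory at the beginning of the array. Discard what it writes, but count opening parentheses to obtain the index $o$ of the opening parenthesis of node $a$. The bits $\bps(o..o+m]$ are a prefix of the concatenation of $\cl^{c_i}\op$ over $i\in(a,a+m]$.

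\paragraph{Step 3: Write everything else.}
Run the stream algorithm again, now with its memory in the bits $(o,o+m]$. Store each output bit outside this range at its final position, and discard the others.

\paragraph{Step 4: Fill the gap.}
Starting from $f(a)$, apply Lemma~\ref{lem:tail} without tables to $i=a+1,\dots,a+m$, and write the missing $m$ bits. By the choice of the window, this takes $\Oh(y^4+n/\lg n)$ time.

\medskip
Since $y^4=\Oh(n^{4/5}\lg^4n)$ and $\tau=\Oh(\lg n)$, every step takes $\Oh(n/\tau)$ time. Only $\Oh(1)$ words are ever stored outside the output array. We obtain our main result:

\begin{theorem}\label{thm:main}
The succinct Lyndon array of a read-only string of length $n$ can be constructed deterministically with $\Oh(1)$ words of working space in addition to the $(2n+2)$-bit output array. The time is $\Oh(n)$ over a general ordered alphabet, and $\Oh(n/\log_\sigma n)$ for a packed string over $[0,\sigma)$. Both time bounds are optimal.
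\end{theorem}

\section{A Lower Bound for Output Streams}\label{sec:lower}

We finally show that Theorem~\ref{thm:main} cannot hold for streams. We count only \emph{probes}, which are reads of an input word. All other computation is free.

\begin{theorem}\label{thm:lower}
Let $2\le\sigma\le n$ and $\lg n\le M\le n$. A deterministic algorithm that writes the succinct Lyndon array of a packed string to a stream with $\Oh(M)$ bits of working space needs
\[
\Omega\!\left(\frac{n}{\log_\sigma n}\cdot\frac{\lg n}{\lg M}\right)
\]
probes in the worst case.
\end{theorem}

We first consider the alphabet $[0,n)$ with probes that read one symbol, and prove the bound $\Omega(n\max(1,\lg n/\lg M))$ for all $M\ge\lg n$. The proof combines a union bound over memory states, as introduced by Borodin and Cook \cite{BC}, with a charging scheme similar to information transfer \cite{PD}.

With $\Oh(\lg n)$ further bits, we may assume that the algorithm writes one parenthesis at a time. Let it have at most $2^{M'}$ states, where $M'=\Oh(M)$ is an integer. Put $r=32(M'+2)$, $\beta=8r$ and $h=\lfloor\log_\beta n\rfloor$. If $h=0$, then the trivial bound $\Omega(n)$ suffices, so let $h\ge1$.

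\paragraph{A Random Input.}
Let $n'\ge n/2$ be the largest multiple of $\beta^h$ that is at most $n$. For each $k\in[1,h]$, cut $[1,n']$ into level-$k$ blocks of length $\beta^k$. Each block receives its own range of $4r$ symbols, and blocks of higher levels receive smaller symbols. This needs at most $4rn/(\beta-1)<n-1$ symbols, so we can reserve $n-1$ as a filler.

Consider a block of length $L$, and name its symbols $1,\dots,4r$. Its left half is cut into $r$ \emph{zones} of length $z=L/(2r)$, which is a multiple of $4$. Zone $t$ contains a \emph{needle} at a uniformly random position. The symbol of the needle is $4t-3+2\xi_t$ for a uniformly random bit $\xi_t$. The right half begins with the $2r$ \emph{markers} $4r,4r-2,\dots,2$. All random choices are independent. If several levels use the same position, the highest level wins. Unused positions hold the filler.

A block is \emph{clean} if it contains no needle or marker of a higher level. The levels above $k$ have at most $3rn'/(\beta^k(\beta-1))$ needles and markers, so at least half of the level-$k$ blocks are always clean.

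In a clean block, let $i$ be the position of marker $4t-2$. Since $S[i-1]$ is the marker $4t$, position $i$ can close only this marker and a needle with symbol $4t-1$. All symbols strictly between needle $t$ and position $i$ are at least $4t$. Hence $c_i=1+\xi_t$.

The \emph{phase} of a block $X$ begins just after the opening parenthesis of its first marker is written, and ends with the opening parenthesis of its last marker. If $X$ is clean, the output of this phase reveals $\xi_1,\dots,\xi_r$. Let $Q_X$ be the number of probes to the left half of $X$ during its phase.

\begin{lemma}\label{lem:phase}
Fix the random choices of all blocks other than $X$ such that $X$ is clean. Then $\Pr[Q_X\le L/64]\le1/2$, where $L=|X|$.
\end{lemma}
\begin{proof}
Fix any state. Run the algorithm from this state until it has written $2r-1$ opening parentheses, but abort it before it exceeds $L/64$ probes to the left half of $X$. A run that would never finish is also treated as aborted. The run \emph{succeeds} if it finishes and its output encodes all $\xi_t$ correctly.

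For the analysis, extend the run by probing the rest of the left half from left to right. Order the positions of each zone by their first probe, and let $R_t\in[1,z]$ be the rank of needle $t$. Given all $R_t$ and $\xi_t$, we can simulate the extended run and recover the needle positions. The map from positions and bits to ranks and bits is therefore a bijection. So the $R_t$ are independent and uniform.

In the unextended run, at most $r/8$ zones receive more than $z/4$ probes. If the run sees more than $r/2$ needles, then more than $3r/8$ zones have $R_t\le z/4$. By Hoeffding's inequality, this has probability at most $e^{-r/32}$. Conditioned on the answers to the probes, the bits of the unseen needles are independent and uniform. Thus the run succeeds with probability at most
\[
e^{-r/32}+2^{-r/2}\le2^{1-r/32}=2^{-M'-1}.
\]
If $Q_X\le L/64$, then the run from the actual initial state of the phase succeeds. A union bound over all $2^{M'}$ states completes the proof.
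\end{proof}

\paragraph{Summing over the Blocks.}
If a probe counts towards $Q_X$, then the probed position lies in the left half of $X$, and the most recently opened node lies in the right half. Each half is a union of blocks of the next lower level, or of single positions at level $1$. So $X$ is the smallest block that contains both positions, and no probe is counted twice. By Lemma~\ref{lem:phase}, the expected number of probes is at least
\[
\sum_X\Pr[X\text{ is clean}]\cdot\frac{|X|}{128}\ \ge\ \frac{hn'}{256}\ =\ \Omega\!\left(n\max\Bigl(1,\frac{\lg n}{\lg M}\Bigr)\right).
\]

\paragraph{Small Alphabets.}
Let $d=\lceil\log_\sigma n\rceil$ and $N=\lfloor n/(2d+3)\rfloor$. Given a string $T$ of length $N$ over $[0,N)$, replace each symbol with base-$\sigma$ digits $x_1\cdots x_d$ by the codeword $00\,1x_1\,1x_2\cdots1x_d\,1$. Prepend ones to obtain a string $S$ of length $n$.

The substring $00$ occurs only at the starts of codewords. The suffixes at these starts are thus smaller than all other suffixes of $S$, and they are ordered like the suffixes of $T$. Consequently, the start of codeword $i$ has the same depth in the PSS tree of $S$ as $i$ has in the PSS tree of $T$. In any PSS tree, $c_i=\operatorname{depth}(i-1)-\operatorname{depth}(i)+1$. A constant number of counters therefore converts the output stream for $S$ into the one for $T$.

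A word of $S$ overlaps $\Oh(1)$ codewords and can be produced with $\Oh(1)$ probes to $T$. The bound for $T$, with $N=\Theta(n/\log_\sigma n)$ and $\lg N=\Theta(\lg n)$, now proves Theorem~\ref{thm:lower}. An algorithm for general alphabets also handles the alphabet $[0,n)$, so together with Theorem~\ref{thm:stream} we get:

\begin{corollary}
Consider deterministic algorithms that write the succinct Lyndon array to a stream. Over general ordered alphabets, the best possible time with $\Oh(M)$ bits of working space is $\Theta(n\lg n/\lg M)$ for every $M\in[\lg^4n,n]$. For packed strings over any alphabet size $2\le\sigma\le n$, the time $\Oh(n/\log_\sigma n)$ is attainable if and only if $n^{\Omega(1)}$ bits are available.
\end{corollary}

\section{Conclusions \& Future Work}

On a word RAM with logarithmic word size, the succinct Lyndon array can be constructed in optimal time and constant working space simultaneously, for general alphabets and for packed strings. Access to the output is essential: with a write-only stream, optimal time requires polynomially many bits.

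For streams, our bounds for packed strings differ by a factor of up to $\lg n/\lg M$ when $M=n^{o(1)}$, and our algorithm does not cover $M<\lg^4n$. We also leave open the complexity for words much longer than $\lg n$ bits. The algorithms have not been implemented, and we make no claim about their practical speed.

\end{document}
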